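\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssection}[1]{%
  \section[#1]{\centering\normalfont\scshape #1}}
\DeclareMathOperator{\ord}{ord}

\title{Close returns and primitive prime divisors\\ in the critical orbit of $z^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Krieger's theorem that, for $d \geq 2$ and $c \in \mathbb{Q}$, the Zsigmondy set of an infinite critical orbit of $z^d+c$ has at most 23 elements, and we lower the bound to 4. In place of Diophantine approximation we use the mean value theorem, which shows that after one very close return of the critical point to itself, no later return can be much closer.
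\end{abstract}

\ssection{Introduction} \label{Introduction}

A {\it primitive prime divisor} of a term $a_n$ in a sequence of integers is a prime that divides $a_n$ and no earlier term. The indices at which there is no such prime make up the {\it Zsigmondy set} of the sequence. Bang \cite{Bang} and Zsigmondy \cite{Zsigmondy} determined this set for the sequences $a^n-b^n$, and Rice \cite{Rice} and Ingram and Silverman \cite{IS} proved it finite for various sequences produced by iteration. For the critical orbit of $z^d+c$, the set was determined by Doerksen and Haensch \cite{DH} when $c$ is an integer. Krieger \cite[Theorem 1.1]{Krieger} then showed that for every rational $c$ with infinite critical orbit it has at most 23 elements.

The purpose of this article is to reprove Krieger's theorem by elementary means. Let $f(z)=z^d+c$, and let $a_n$ be the numerator of $f^n(0)$ in lowest terms. As in \cite{Krieger}, we write $\mathcal{Z}(f,0)$ for the set of $n \geq 2$ such that $a_n$ has no primitive prime divisor. (Admitting $n=1$ would add at most one element.)

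\begin{theorem} \label{Main}
Let $d \geq 2$ and $c \in \mathbb{Q}$, and suppose that $0$ has infinite orbit under $f(z)=z^d+c$. Then $\mathcal{Z}(f,0)$ contains at most one integer $n \geq 5$. In particular, $\#\mathcal{Z}(f,0) \leq 4$.
\end{theorem}

The difficult case is that of a bounded critical orbit. Here we start as Krieger does, by showing that $n \in \mathcal{Z}(f,0)$ forces $f^n(0)$ to be extremely small. She then regards $|f^{n-1}(0)|$ as a rational approximation to $|c|^{1/d}$, and counts such approximations using Mahler's refinement \cite{Mahler} of Thue's theorem, with a separate argument when $|c|^{1/d}$ has degree less than $d$. We argue dynamically instead. At the first time $N$ at which $f^N(0)$ is very small, $f^N$ maps a short interval around $0$ into itself. The orbit is then trapped, and never comes closer to $0$ than $\frac12|f^N(0)|$. A larger element of $\mathcal{Z}(f,0)$ would require a far closer return.

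That a close return of a critical point yields an invariant interval is a familiar principle of one-dimensional dynamics, and only its use here is new, as far as we know. The nearest precedent is \cite[\S 6]{Krieger}. There, following a suggestion of Buff, Krieger uses de Branges' theorem to bound $|f^n(0)|$ from below when $d=2$ and $f$ has no strongly attracting cycle; our argument exploits the parameters which that hypothesis excludes. She also remarks at the end of \cite[\S 3.1]{Krieger} that doing the Diophantine approximation by hand leaves at most one element $n \geq 7$, and refers to her thesis \cite{Thesis} for this lengthy computation. We know the computation only from her description, but the form of Theorem \ref{Main} should be credited to her.

All the other parameters are covered by the next statement, which is also due to Krieger \cite[Theorem 1.3]{Krieger}, and to Doerksen and Haensch for integral $c$. Our proof takes a few lines and needs no canonical heights.

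\begin{theorem} \label{NR}
In the setting of Theorem \ref{Main}, suppose that $c^{d-1}>0$ or $c^{d-1}<-2$. Then $\mathcal{Z}(f,0)$ is empty.
\end{theorem}

In Section \ref{Prelim} we rescale the orbit and prove the one divisibility property we need. Theorem \ref{Main} is proved in Section \ref{Bounding}, and Theorem \ref{NR} in Section \ref{Nonrec}. No result from the literature is used in these proofs.

\medskip
{\bf Related Questions.} The set $\mathcal{Z}(f,0)$ need not be empty: for $z^2-\frac74$ we have $a_1=a_3=-7$. Our method does not decide whether an element $n \geq 5$ ever occurs, and it does not bound the size of such an element. An effective bound depending on the parameter is a separate theorem of Krieger \cite[Theorem 1.2]{Krieger}, which we do not reprove.

Ren \cite{Ren} has extended the uniform bound on the cardinality to the families $F(z)+c$, where $F \in \mathbb{Q}[z]$ has a rational critical point, by means of a quantitative form of Roth's theorem. Laishram, Rout and Yadav \cite{LRY} use heights to bound the largest element for certain polynomials whose critical orbit stays away from $0$. It would be interesting to know whether a trapping argument can replace Roth's theorem in Ren's setting as well.

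\ssection{Preliminary Results} \label{Prelim}

Fix $d \geq 2$ and $c=\frac ab$ in lowest terms, with $b \geq 1$, such that the critical orbit is infinite. In particular $c \neq 0$, so we may rescale to make the critical value equal to $1$. Put
\[
t=c^{d-1}, \qquad g(u)=\frac{f(cu)}{c}=1+tu^d, \qquad u_n=g^n(0)=\frac{f^n(0)}{c},
\]
so that $u_0=0$ and $u_1=1$. To clear denominators, set
\[
B=b^{d-1}, \qquad e_n=\frac{d^{n-1}-1}{d-1}, \qquad U_n=B^{e_n}u_n \qquad (n \geq 1).
\]
Note that $e_1=0$ and $e_{n+1}=de_n+1$. For $d=2$ the numbers $U_n$ also appear in \cite{Stoll26}.

\begin{observation} \label{Obs}
Each $U_n$ is a nonzero integer coprime to $ab$, and $a_n=aU_n$.
\end{observation}

\begin{proof}
We have $U_1=1$ and $U_{n+1}=B^{e_{n+1}}+a^{d-1}U_n^d$. By induction $U_n$ is an integer coprime to $ab$, and it is nonzero because $0$ is not periodic. Hence $f^n(0)=aU_n/b^{d^{n-1}}$ is in lowest terms.
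\end{proof}

The following lemma is a form of the well-known rigid divisibility of the critical orbit; compare \cite{Stoll92}, \cite{Rice}, \cite{DH} and \cite[\S 2]{Krieger}.

\begin{lemma} \label{Rigid}
If $n \in \mathcal{Z}(f,0)$, then $U_n$ divides $U_1U_2\cdots U_{\lfloor n/2 \rfloor}$.
\end{lemma}

\begin{proof}
Let $p$ be a prime dividing $U_n$, let $k \geq 1$ be least with $p \mid U_k$, and put $v=\ord_p(U_k)$. Since $p \nmid a$ and $p$ is not a primitive divisor of $a_n=aU_n$, we have $k<n$. Since $p \nmid b$, we may compute in the ring $\mathbb{Z}_{(p)}$, which contains $t$ and in which $u_j$ and $U_j$ differ by a unit. As $dv \geq v+1$,
\[
u_{k+1}=1+tu_k^d \equiv u_1 \pmod{p^{v+1}},
\]
and applying $g$ repeatedly gives $u_{k+j} \equiv u_j \pmod{p^{v+1}}$ for all $j \geq 1$. Thus $u_n \equiv u_r \pmod{p^{v+1}}$, where $1 \leq r \leq k$ and $r \equiv n \pmod k$. Then $p \mid U_r$, so $r=k$. It follows that $\ord_p(U_n)=\ord_p(U_k)$ and that $k$ is a proper divisor of $n$, whence $k \leq n/2$. As $p$ was arbitrary, the lemma follows.
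\end{proof}

\ssection{Bounding $\#\mathcal{Z}(f,0)$} \label{Bounding}

We now prove Theorem \ref{Main}. By Theorem \ref{NR}, whose proof in Section \ref{Nonrec} does not depend on this section, only one range of parameters needs attention.

\medskip
{\bf Assumption.} In this section $-2 \leq t<0$.
\medskip

Since $t=c^{d-1}$ is negative, $d$ is even. The values $t=-1$ and $t=-2$ give the finite orbits $0,1,0,\ldots$ and $0,1,-1,-1,\ldots$, so $t$ is not an integer and $B \geq 2$. Moreover $g$ maps $[-1,1]$ into itself, so $|u_n| \leq 1$. Together with Observation \ref{Obs}, this gives
\begin{equation} \label{Trivial}
1 \leq |U_n| \leq B^{e_n} \qquad (n \geq 1).
\end{equation}

Our substitute for Mahler's theorem is the following statement, which involves no arithmetic.

\begin{theorem} \label{Trap}
Suppose that $|u_n| \leq (2d)^{-n-1}$ for some $n \geq 1$, and let $N$ be the least such $n$. Then $|u_n| \geq \frac12|u_N|$ for every $n \geq 1$.
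\end{theorem}

We first deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $n \in \mathcal{Z}(f,0)$ with $n \geq 5$, so that $\lfloor n/2 \rfloor \leq n-3$. Each $e_k$ is at least twice its predecessor, so $e_1+\cdots+e_{n-3} \leq e_{n-2}$. Lemma \ref{Rigid} and inequality (\ref{Trivial}) therefore give $|U_n| \leq B^{e_{n-2}}$, that is,
\begin{equation} \label{Small}
|u_n| \leq B^{e_{n-2}-e_n}=B^{-(d+1)d^{n-3}}.
\end{equation}
Now $B^d \geq 2^d \geq 2d$, and $(d+1)d^{n-4} \geq 3 \cdot 2^{n-4} \geq n+1$ because $n \geq 5$. So (\ref{Small}) implies $|u_n| \leq (2d)^{-n-1}$. Hence the index $N$ of Theorem \ref{Trap} exists, and $N \leq n$.

Suppose that $N<n$. Then $e_N+1 \leq d^{N-1} \leq d^{n-2}$, and Theorem \ref{Trap} and inequality (\ref{Trivial}) yield
\[
|u_n| \geq \tfrac12|u_N| \geq B^{-e_N-1} \geq B^{-d^{n-2}},
\]
contradicting (\ref{Small}). Thus $n=N$. Since $N$ depends only on $f$, there is at most one such $n$, and every other element of $\mathcal{Z}(f,0)$ lies in $\{2,3,4\}$.
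\end{proof}

\begin{proof}[Proof of Theorem \ref{Trap}]
Put $\epsilon=|u_N|$ and $J=[-2\epsilon,2\epsilon] \subset [-1,1]$. On the invariant interval $[-1,1]$ we have $|g'(u)| \leq 2d$ and $|g(u)-g(0)| \leq 2u^2$. So for $u \in J$ and $1 \leq r \leq N$, the mean value theorem applied to $g^{r-1}$ gives
\begin{equation} \label{Shadow}
|g^r(u)-u_r| \leq (2d)^{r-1}\,|g(u)-g(0)| \leq 8(2d)^{N-1}\epsilon^2 \leq \frac{8\epsilon}{(2d)^2} \leq \frac{\epsilon}{2}.
\end{equation}
Taking $r=N$, we see that $g^N(J) \subset J$. Hence $u_{jN} \in J$ for all $j \geq 0$.

Given $n \geq 1$, write $n=jN+r$ with $j \geq 0$ and $1 \leq r \leq N$. Inequality (\ref{Shadow}) with $u=u_{jN}$ shows that $|u_n| \geq |u_r|-\frac{\epsilon}{2}$. Finally $|u_r| \geq \epsilon$: this is clear for $r=N$, and for $r<N$ the minimality of $N$ gives $|u_r|>(2d)^{-r-1}>\epsilon$.
\end{proof}

\begin{remark}
For $d \geq 3$ the same proof gives $\#\mathcal{Z}(f,0) \leq 1$. Indeed, under our assumption we then have $d \geq 4$, so $B \geq 2^{d-1} \geq 2d$. Inequality {\rm(\ref{Small})} also holds for elements $n=3,4$, since the product in Lemma \ref{Rigid} is then $U_{n-2}$. It again implies $|u_n| \leq (2d)^{-n-1}$, and so $n=N$ as before. Also $2 \notin \mathcal{Z}(f,0)$, because $U_2=b^{d-1}-|a|^{d-1} \neq \pm 1$.
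\end{remark}

\ssection{The Non-recurrent Case} \label{Nonrec}

For the remaining parameters, each $|U_n|$ exceeds the product of all the earlier terms. This is the kind of growth argument that Doerksen and Haensch \cite{DH} use for integral $c$; after our rescaling it applies equally to rational $c$.

\begin{lemma} \label{Growth}
If $t>0$ or $t<-2$, then $|U_{n+1}|>U_n^2$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
If $t>0$, then $a^{d-1} \geq 1$ and every $U_n$ is a positive integer, so
\[
U_{n+1}=B^{e_{n+1}}+a^{d-1}U_n^d>U_n^2.
\]
If $t<-2$, then $|u| \geq 1$ implies $|g(u)| \geq (|t|-1)|u|^d>|u|^d$. Starting from $u_1=1$, we obtain $|u_{n+1}|>|u_n|^d \geq 1$ for all $n \geq 1$. Multiplying by $B^{e_{n+1}} \geq B^{de_n}$ gives $|U_{n+1}|>|U_n|^d \geq U_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NR}]
Since $U_1=1$, Lemma \ref{Growth} shows by induction that
\[
|U_n|>|U_1U_2\cdots U_{n-1}| \qquad (n \geq 2).
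\]
The $U_k$ are nonzero integers, so $U_n$ cannot divide $U_1U_2\cdots U_{\lfloor n/2 \rfloor}$. By Lemma \ref{Rigid}, $n \notin \mathcal{Z}(f,0)$.
\end{proof}

\end{document}
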